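\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\tD}{\widetilde D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rhoi}{\rho_{\mathrm I}}
\newcommand{\Vc}{V_{\mathrm c}}
\newcommand{\Vb}{V_{\mathrm b}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hess}{Hess}

\title{Sharp convergence to the non-equilibrium steady state of a Langevin dynamics with any number of time scales and temperatures}
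\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an overdamped Langevin dynamics on $\R^d$ in which $K$ groups of variables have their own time scales and temperatures. Let $\delta$ be the largest ratio of a time scale to the next slower one. For $K=2$, Alberici, Macris and Mingione proved under logarithmic Sobolev inequalities that the Kullback--Leibler divergence from an explicit hierarchical measure is eventually at most $\delta^{1-o(1)}$. We lower this to the exact order $\delta^2$, with no loss in the exponential rates. The result holds for every $K$, with no relation among the scale ratios, and for $K=2$ it needs no new hypothesis. We also obtain the leading constant, an expansion of the steady state to all orders, and exponential convergence to the exact steady state uniformly in the scales. The examples include a soft-spin version of Guerra's measure with any number of steps of replica symmetry breaking.
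\end{abstract}

\section*{Introduction}

In a \emph{multi-bath} Langevin dynamics the variables $x=(x_1,\dots,x_K)\in\R^{d_1}\times\dots\times\R^{d_K}\equiv\R^d$ share one confining potential $V$, while each group has its own friction $\lambda_k$ and temperature $T_k=\beta_k^{-1}$:
\begin{equation}\label{eq:SDE}
\lambda_k\,\d x_k=-\nabla_kV(x)\,\d t+\sqrt{2\lambda_kT_k}\,\d W_k,\qquad k=1,\dots,K.
\end{equation}
The $W_k$ are independent Wiener processes and $0<\lambda_1\le\dots\le\lambda_K$, so $x_1$ is the fastest group. The law $\rho_t$ of $x(t)$ solves the Fokker--Planck equation
\begin{equation}\label{eq:FP}
\partial_t\rho=\sum_{k=1}^K\frac1{\lambda_k}\,\nabla_k\cdot\big(T_k\nabla_k\rho+\rho\,\nabla_kV\big).
\end{equation}
We measure the separation of the time scales by
\[
\delta_k\equiv\lambda_k/\lambda_{k+1},\qquad \delta\equiv\max_{k<K}\delta_k .
\]

When the temperatures differ, there is in general no formula for the stationary solution of \eqref{eq:FP}. A heuristic argument \cite{AN,CCKM} predicts its limit as $\delta\to0$. Each group should see the slower ones as frozen and the faster ones as already averaged. It should therefore equilibrate, at its own temperature, in the free energy left by the faster groups. This leads to the \emph{effective potentials} and the \emph{hierarchical measure}
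\begin{equation}\label{eq:rhostar}
V_1\equiv V,\qquad V_{k+1}\equiv-T_k\log\int e^{-\beta_kV_k}\,\d x_k,\qquad
\rho_*\equiv\prod_{k=1}^Ke^{-\beta_k(V_k-V_{k+1})}.
\end{equation}

The Kullback--Leibler (KL) divergence of $\rho_t$ from $\rho_*$ is a sum $D_1+\dots+D_K$, where $D_k$ compares the conditional laws of $x_k$ given the slower variables. Alberici, Macris and Mingione \cite{AMM} treated $K=2$, $\lambda_1=1$, $\lambda_2=\lambda$. Assuming logarithmic Sobolev inequalities (LSI's) with rates $c_1,c_2$ for the two factors of $\rho_*$, they proved
\begin{equation}\label{eq:AMM}
D_1(t)\le D_1(0)\,e^{-2c_1t}+\frac C\lambda,\qquad
D_2(t)\le D_2(0)\,e^{-2(1-\eta)c_2t/\lambda}+\frac{C_\theta}{\eta\,\lambda^{1-\theta}}
\end{equation}
for $\eta\in(0,\frac12]$. Their main theorem gives $\theta=\frac12$, and a remark after its proof gives every $\theta>0$. They point to the higher order corrections as a problem of interest, and they discuss $K>2$ only heuristically.

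In this paper we prove, for every $K\ge2$, $k\le K$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:intro}
\sqrt{D_k(t)}\le\sqrt{D_k(0)}\,e^{-c_kt/\lambda_k}+C\,\delta^{\frac{1-\theta}2}e^{-c_Kt/\lambda_K}+C\,\delta .
\end{equation}
Thus the remainders in \eqref{eq:AMM} are transient, and what survives at long times is of order $\lambda^{-2}$. The paper is organized as follows.

Section \ref{sec:simple} fixes the notation and states \eqref{eq:intro} for a strongly convex potential with a bounded perturbation.

Section \ref{sec:general} contains the general statement, Theorem \ref{th:main}, and two companions. Theorem \ref{th:steady} gives convergence to the exact steady state, with no remainder. Theorem \ref{th:expansion} expands this state to all orders. For $K=2$ it yields a dichotomy: either $\rho_*$ is exactly stationary, or the steady state has divergence of order exactly $\lambda^{-2}$ from it.

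Section \ref{sec:examples} treats two examples. Quadratic potentials show that the rates $c_k$ in the first term of \eqref{eq:intro}, and both powers of $\delta$, are optimal, up to $\theta$. The second example is a spin glass with a hierarchy of external fields.

Section \ref{sec:proof} contains the proofs. We first replace $\rho_*$ by an almost stationary density $\pi$. The ratios $\delta_k$ are unrelated, so an error $\delta^N$ made on the fastest scale may be enormous on the slowest one. We therefore construct $\pi$ so that each of its marginals is almost stationary \emph{on its own time scale}. We then differentiate the $k$-th conditional divergence from $\pi$ plus a small multiple of the divergence of the slower variables. The added term supplies enough dissipation to absorb all cross terms. The Appendix proves four technical lemmas.

\subsection*{Physical motivations and related work}

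Slowly evolving variables at a second temperature were introduced in spin glass theory as a replacement for quenched disorder \cite{CPS}. The steady state and its corrections were studied by physical arguments in \cite{AN}. For general $K$ the recursion \eqref{eq:rhostar} is the one in Guerra's interpolation \cite{Guerra}, and its dynamical meaning is explored in \cite{CCKM,CCM}. For $K=2$, \eqref{eq:SDE} is also the temperature-accelerated molecular dynamics of \cite{MV}.

Apart from \cite{AMM}, the closest rigorous work is by Stoltz and Vanden-Eijnden \cite{SV}. For $K=2$ on a torus they prove uniform exponential convergence in $L^2(\rho_*)$ and a first order expansion of the steady state, and they note that higher orders can be constructed. This implies the order $\delta^2$ in their setting, and our Theorems \ref{th:steady} and \ref{th:expansion} are counterparts of their results. Their proof relies on bounded forces, which confinement in $\R^d$ excludes here. On unbounded spaces, uniform-in-time averaging for two scales is proved in \cite{CDGOS} and, together with convergence of the stationary laws, by Xie and Zhang \cite{XZ}. These papers allow more general equations, but they estimate expectations of regular observables and not entropy. For many scales, the limiting invariant measure of a finite Markov chain is identified in \cite{AGP}. We know of no earlier proof of convergence to \eqref{eq:rhostar} for the diffusion \eqref{eq:SDE} with $K\ge3$.

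Several of our tools are borrowed. The splitting of entropy into conditional and marginal parts appears in \cite{GOVW,LL,Pepin,AMM}. Comparison in entropy with an approximate solution is the idea of Yau's method \cite{Yau}. Correctors built from Poisson equations are classical \cite{PV,SV}. The weighted Lyapunov functions and the truncation in Pinsker's inequality are adapted from \cite{AMM}, and the norm used for Theorem \ref{th:steady} is that of \cite{HM}.

\section{Definitions and main result in a simple setting}\label{sec:simple}

Fix $K\ge2$ and $\beta_1,\dots,\beta_K>0$. We write $x_{\ge k}=(x_k,\dots,x_K)$, and similarly $x_{>k}$ and $x_{\le k}$. Let $\jb x=(1+|x|^2)^{1/2}$, with $\jb{x_{>K}}=1$. Let $\cP$ be the algebra of smooth functions which grow at most polynomially, together with each of their derivatives.

For a probability density $\rho$ on $\R^d$, let $\rho^{[k]}$ be the marginal density of $x_{\ge k}$, with $\rho^{[K+1]}=1$. Let $\rho^{(k)}=\rho^{[k]}/\rho^{[k+1]}$ be the conditional density of $x_k$ given $x_{>k}$. In particular $\rho_*^{(k)}=e^{-\beta_k(V_k-V_{k+1})}$. We set
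\[
D_k(t)\equiv\int\rho_t\log\frac{\rho_t^{(k)}}{\rho_*^{(k)}}\ \ge0,\qquad D(t)\equiv\KL(\rho_t\|\rho_*)=\sum_{k=1}^KD_k(t).
\]
On the initial density $\rhoi$ we always assume
\begin{itemize}
\item[(B)] $\Theta_r\equiv D(0)+\int\jb x^r\rhoi\,\d x$ is finite for every $r\ge0$.
\end{itemize}
Note that $\Theta_r\ge1$. The constants $C,r,\delta_0$ may depend on $V$, the dimensions, the $\beta_k$, the $c_k$, and the auxiliary parameters fixed in each statement. \emph{They never depend on $t$, on $\lambda_1,\dots,\lambda_K$, or on $\rhoi$.}

\begin{theorem}[Main result, simple setting]\label{th:simple}
Let $V=\Vc+\Vb$ with $\Vc,\Vb\in\cP$. Suppose that $\Hess\Vc\succeq\alpha I$ for some $\alpha>0$ and that $\Vb$, $\nabla\Vb$ are bounded. Put $c_k=\alpha\,e^{-\beta_k\osc\Vb}$. For every $\theta\in(0,1)$ there are $C,r$ such that, for all $0<\lambda_1\le\dots\le\lambda_K$, $t\ge0$ and $k\le K$,
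\begin{equation}\label{eq:main}
\sqrt{D_k(t)}\;\le\;\sqrt{D_k(0)}\;e^{-c_kt/\lambda_k}+C\sqrt{\Theta_r}\,\Big(\delta^{\frac{1-\theta}2}\,e^{-c_Kt/\lambda_K}+\delta\Big).
\end{equation}
\end{theorem}

\begin{remark}
For $t\ge c_K^{-1}\lambda_K\log(1/\delta)$ we get $D(t)\le C\Theta_r\delta^2$. By Pinsker's inequality, $\|\rho_t-\rho_*\|_{L^1}\le C\sqrt{\Theta_r}\,\delta$, whereas \eqref{eq:AMM} gives $\delta^{(1-\theta)/2}$. At short times \eqref{eq:main} does not fully replace the first bound in \eqref{eq:AMM}, which has no loss $\delta^{-\theta}$.
\end{remark}

\section{General result, exact steady state and higher order corrections}\label{sec:general}

Convexity is not needed. We assume:
\begin{itemize}
\item[(A1)] $V\in\cP$;
\item[(A2)] there are $a>0$, $a_0\ge0$ and an integer $p\ge2$ such that, for all $k\le K$ and $x\in\R^d$,
\[
\sum_{j\le k}x_j\cdot\nabla_jV(x)\ge a\,|x_{\le k}|^2-a_0\,\jb{x_{>k}}^p;
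\]
\item[(LS)] there are $c_1,\dots,c_K>0$ such that, for all $k$ and $x_{>k}$, the measure $\mu=\rho_*^{(k)}(\cdot|x_{>k})$ satisfies
\[
\KL(q\|\mu)\le\frac1{2\beta_kc_k}\int q\,\Big|\nabla_k\log\frac q\mu\Big|^2\d x_k
\]
for all probability densities $q$ on $\R^{d_k}$.
\end{itemize}
As usual, it is enough to check (LS) on smooth positive $q$. Lemma \ref{lem:P} shows that \eqref{eq:rhostar} is well defined under (A1), (A2).

\begin{remark}
For $K=2$, our (A1) is (A1)--(A2) of \cite{AMM}, our (A2) is their (A4)--(A5), and (LS) is their (LS1)--(LS2). Their assumptions on $\rhoi$, which include boundedness, imply (B). So every case of their main theorem is covered.
\end{remark}

\begin{theorem}[Main result, general setting]\label{th:main}
Assume \textup{(A1), (A2), (LS), (B)}. For every $\theta\in(0,1)$ there are $C,r$ such that \eqref{eq:main} holds, with the constants $c_k$ of \textup{(LS)}, for all $0<\lambda_1\le\dots\le\lambda_K$, $t\ge0$ and $k\le K$.
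\end{theorem}

Let $\rho_t^x$ denote the law at time $t$ of the solution of \eqref{eq:SDE} started at the point $x$.

\begin{theorem}[Exact steady state]\label{th:steady}
Assume \textup{(A1), (A2), (LS)}. For every $\eta\in(0,1)$ there are $C,r$ and $\delta_0>0$ such that, for $\delta\le\delta_0$, the dynamics has a unique stationary law $\rho_\infty$ and
\[
\|\rho_t^x-\rho_\infty\|_{\mathrm{TV}}\le C\jb x^r\,e^{-(1-\eta)c_Kt/\lambda_K}\qquad\text{for all }x\in\R^d,\ t\ge0.
\]
\end{theorem}

Let $P_k$ be the conditional expectation under $\rho_*$ given $x_{>k}$. Thus $P_0$ is the identity and $P_K$ is the mean. The operators $\Pi_k\equiv P_{k-1}-P_k$ are mutually orthogonal projections in $L^2(\rho_*)$. Set
\[
J\equiv\big\{j<K:\ \beta_j\ne\beta_{j+1}\ \text{ and }\ \nabla_j\nabla_{j+1}V_j\not\equiv0\big\}.
\]

\begin{theorem}[Corrections to all orders]\label{th:expansion}
Assume \textup{(A1), (A2), (LS), (B)}. The recursion \eqref{eq:hn} below defines functions $h_1,h_2,\dots$, where $h_n$ is a homogeneous polynomial of degree $n$ in $\delta_1,\dots,\delta_{K-1}$ with coefficients in $\cP$. For all integers $n,l\ge0$ there are $C,r$ and $\delta_0>0$ such that, for $\delta\le\delta_0$:
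\begin{itemize}
\item[i)] for all $t\ge0$,
\[
\int\jb x^l\,\big|\rho_t-\rho_*\,(1+h_1+\dots+h_n)\big|\,\d x\le C\,\Theta_r\big(e^{-c_Kt/\lambda_K}+\delta^{n+1}\big);
\]
\item[ii)] for all $t\ge2c_K^{-1}\lambda_K\log(1/\delta)$ and $k\le K$,
\[
\Big|D_k(t)-\tfrac12\|\Pi_kh_1\|^2_{L^2(\rho_*)}\Big|\le C\,\Theta_r\,\delta^3;
\]
\item[iii)] $C^{-1}\sum_{j\in J}\delta_j^2\le\|h_1\|^2_{L^2(\rho_*)}\le C\sum_{j\in J}\delta_j^2$.
\end{itemize}
Statements i) and ii) also hold for $\rho_\infty$, with $t=\infty$ and $\Theta_r$ replaced by $1$. In particular, if $J=\{1,\dots,K-1\}$, then $\KL(\rho_\infty\|\rho_*)$ is of order exactly $\delta^2$ as $\delta\to0$. If $K=2$ and $J$ is empty, then $\rho_\infty=\rho_*$.
\end{theorem}

We use four classical facts, all in \cite{BGL}. Say that $\mu$ satisfies LSI$(c)$ if $\KL(q\|\mu)\le\frac1{2c}\int q|\nabla\log(q/\mu)|^2$ for all $q$.
\begin{itemize}
\item If $\mu\propto e^{-U}$ and $\Hess U\succeq cI$, then LSI$(c)$ holds (Bakry--\'Emery).
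\item If $\mu$ satisfies LSI$(c)$, then $\mu'\propto f\mu$ satisfies LSI$(c\inf f/\sup f)$ (Holley--Stroock).
\item LSI$(c)$ implies the Poincar\'e inequality $c\operatorname{Var}_\mu g\le\int|\nabla g|^2\d\mu$.
\item A density $q$ on $\R^n$ with finite second moment satisfies $\int q\log q\le\frac n2\log\int|\nabla q|^2/q$ (a weak form of Stam's inequality).
\end{itemize}

\begin{proof}[Deduction of Theorem \ref{th:simple} from Theorem \ref{th:main}]
Strong convexity gives
\[
x_{\le k}\cdot\nabla_{\le k}\Vc(x)\ge\alpha|x_{\le k}|^2+x_{\le k}\cdot\nabla_{\le k}\Vc(0,x_{>k}).
\]
Since $\Vc\in\cP$ and $\nabla\Vb$ is bounded, (A2) follows.

Let $U_k$ be the effective potentials of $\Vc$. By Pr\'ekopa's theorem \cite{Prekopa}, marginals of log-concave functions are log-concave. Applying it to $\exp(-\beta_k(U_k-\frac\alpha2|x_{>k}|^2))$ shows inductively that $\Hess U_k\succeq\alpha I$. The map $V_k\mapsto V_{k+1}$ is monotone and commutes with adding constants, so $\inf\Vb\le V_k-U_k\le\sup\Vb$. The first two facts above now give (LS) with the stated $c_k$. This extends the criterion of \cite{AMM} for $K=2$.
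\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Quadratic potential: optimality of the three terms}

Take $K=2$, $d_1=d_2=1$, $\lambda_1=1$, $\lambda_2=1/\delta$, and
\[
V=\tfrac12c_1z^2+\tfrac12c_2y^2,\qquad y=x_2,\quad z=x_1+\kappa x_2 .
\]
Under $\rho_*$ the variables $z,y$ are independent centred Gaussians, and (LS) holds with constants $c_1,c_2$.

\emph{First term of \eqref{eq:main}.} If $\kappa=0$ and $\rhoi$ is a translate of $\rho_*$, then $D_k(t)=D_k(0)e^{-2c_kt/\lambda_k}$ exactly.

\emph{Third term.} Put $\epsilon=\delta\kappa(T_2-T_1)$. Solving \eqref{eq:hn} with Hermite polynomials gives
\[
\Pi_1h_1=\epsilon\beta_1\Big(\frac\kappa2(\beta_1c_1z^2-1)+\beta_2c_2\,zy\Big),\qquad
\Pi_2h_1=-\frac{\epsilon\beta_2\kappa}2(\beta_2c_2y^2-1).
\]
By Theorem \ref{th:expansion},
\[
D_1(\infty)=\epsilon^2\Big(\frac{\beta_1^2\kappa^2}4+\frac{\beta_1\beta_2c_2}{2c_1}\Big)+O(\delta^3),\qquad
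D_2(\infty)=\epsilon^2\,\frac{\beta_2^2\kappa^2}4+O(\delta^3).
\]

\emph{Second term.} Suppose $\kappa\ne0$ and $T_1\ne2T_2$, and let $\rhoi=\rho_*\,(1+\sin(y/\sqrt\delta))$. Then $D_1(0)=0$, and each $\Theta_r$ is bounded uniformly in $\delta$. We show that $D_1(1)\ge\delta/C$ for small $\delta$. Hence the exponent $\frac{1-\theta}2$ in \eqref{eq:main} cannot be replaced by one larger than $\frac12$.

The dynamics reads
\[
\d y=-\delta(\kappa c_1z+c_2y)\,\d t+\sqrt{2\delta T_2}\,\d W_2,\qquad
\d z=-c_1z\,\d t+\sqrt{2T_1}\,\d W_1+\kappa\,\d y.
\]
Let $\E_*$ refer to the centred Gaussian process started from $\rho_*$, and let $m(t)=\E_*[z_t(y_t-y_0)]$. Uniformly in $t\le1$, It\^o's formula gives
\[
\E_*(y_t-y_0)^2=2T_2\delta t+o(\delta),\qquad m'=-c_1m+\delta\kappa(2T_2-T_1)+o(\delta).
\]
For centred jointly Gaussian $Z,Y$ we have $\E[Z\cos Y]=0$ and $\E[Z\sin Y]=\E[ZY]\,e^{-\E Y^2/2}$. Therefore, at time $1$,
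\begin{align*}
\int z\cos\frac y{\sqrt\delta}\;\rho_1\,\d x
&=\frac12\,\E_*\Big[z_1\sin\frac{y_1+y_0}{\sqrt\delta}-z_1\sin\frac{y_1-y_0}{\sqrt\delta}\Big]\\
&=-\frac{\kappa(2T_2-T_1)(1-e^{-c_1})}{2c_1}\,e^{-T_2}\sqrt\delta+o(\sqrt\delta).
\end{align*}
The same observable has mean zero under $\rho_*^{(1)}\rho_1^{[2]}$. Inequality \eqref{eq:hellinger} below then gives $D_1(1)\ge\delta/C$.

\subsection{Spin glass: Guerra's scheme with any number of steps}

Let $x_1=s\in\R^n$ be soft spins and $x_2,\dots,x_K\in\R^n$ be fields. Fix a coupling matrix $G$, a field $b\in\R^n$, and numbers $A,B_k>0$, $\Delta_k\ge0$. Consider
\[
V=-s\cdot Gs-s\cdot\Big(b+\sum_{k\ge2}\sqrt{\Delta_k}\,x_k\Big)+\frac A2\sum_{i=1}^n(s_i^2-1)^2+\sum_{k\ge2}\frac{B_k}2|x_k|^2 .
\]
Let $Z_1$ be the partition function of the spins at inverse temperature $\beta_1$, with the last sum omitted. For $B_k=T_k$, \eqref{eq:rhostar} becomes Guerra's recursion
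\[
Z_k=\big(\E_{x_k}Z_{k-1}^{m_k}\big)^{1/m_k},\qquad m_k=\beta_k/\beta_1,
\]
with standard Gaussian fields $x_k$.

\begin{proposition}
Theorems \ref{th:main}, \ref{th:steady} and \ref{th:expansion} apply to this potential, for every $K$ and all values of the parameters.
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and put $\phi(u)=\frac12(\Lambda+2A)u^2\chi(u/R)$. Then $\phi''=\Lambda+2A$ on $[-R,R]$, and $\phi''$ is bounded uniformly in $R$. For large $R$ it follows that $6Au^2-2A+\phi''(u)\ge\Lambda$ on $\R$. If $\Lambda$ is large, $V+\sum_i\phi(s_i)$ is therefore strongly convex, and $V$ is as in Theorem \ref{th:simple}.
\end{proof}

The rates obtained in this way are exponentially small in $n$. We make no claim of uniformity in the dimension.

\section{Proofs of Theorems \ref{th:main}, \ref{th:steady} and \ref{th:expansion}}\label{sec:proof}

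From now on (A1), (A2), (LS) are in force. For a function $g$ that depends on the frictions, $g=O_\cP(\delta^n)$ means that $|\partial^\nu g|\le C_\nu\,\delta^n\jb x^{r_\nu}$ for every multi-index $\nu$, with $C_\nu,r_\nu$ independent of the frictions.

\subsection{Moments, Poisson equations and an a priori bound}

The next four lemmas are proved in the Appendix.

\begin{lemma}[Effective potentials]\label{lem:P}
For every $k\le K$:
\begin{itemize}
\item[i)] $V_k\in\cP$, $\nabla_jV_k=P_{k-1}\nabla_jV$ for $j\ge k$, and $x_k\cdot\nabla_kV_k\ge a|x_k|^2-C\jb{x_{>k}}^p$;
\item[ii)] $P_k$ preserves $\cP$ and the classes $O_\cP(\delta^n)$;
\item[iii)] for $g\in\cP$, the integral $\int\nabla_j(\rho_*g)\,\d x_{\le k}$ is zero if $j\le k$, and is $\nabla_j(\rho_*^{[k+1]}P_kg)$ if $j>k$.
\end{itemize}
\end{lemma}

\begin{lemma}[Moments]\label{lem:moments}
The solution of \eqref{eq:SDE} does not explode, and Dynkin's formula holds for functions in $\cP$. For every integer $r\ge2$ there are $C,r'$ and a function $\Phi\ge1$, which may depend on the frictions, such that
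\[
C^{-1}\jb x^{2r}\le\Phi(x)\le C\jb x^{r'},\qquad
\int\Phi\,\d\rho_t^x\le C\big(1+e^{-rat/(2\lambda_K)}\,\Phi(x)\big).
\]
\end{lemma}

Each proof below uses finitely many moments of $\rho_t$. We write $\Theta=\Theta_r$, with $r$ so large that these moments are at most $C\int\jb x^r\rhoi\le C\Theta$ at all times.

\begin{lemma}[Poisson equation]\label{lem:poisson}
Let $\bar L_k\equiv T_k\Delta_k-\nabla_kV_k\cdot\nabla_k$, where $\Delta_k$ is the Laplacian in $x_k$. For every $g\in\Pi_k\cP$ there is a unique $u\in\Pi_k\cP$ with $\bar L_ku=g$.
\end{lemma}

\begin{lemma}[Entropy balance]\label{lem:chain}
Let $(q_t)_{t\ge0}$ be weakly continuous probability measures on $\R^n$ with locally bounded second moments. Suppose that $\partial_tq=\nabla\cdot(A\nabla q+bq)$ in distributions, where $A$ is a constant positive definite matrix and $\int|b_t|^2\d q_t$ is integrable on bounded time intervals. Suppose also that $q_0$ has a density with $\int q_0\log q_0<\infty$. Then every $q_t$ has a density. On bounded time intervals $\int|\nabla q_t|^2/q_t$ is integrable and $\int q_t\log q_t$ is absolutely continuous, with
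\[
\frac{\d}{\d t}\int q_t\log q_t=-\int(A\nabla\log q_t+b_t)\cdot\nabla\log q_t\;q_t\qquad\text{for a.e. }t.
\]
\end{lemma}

By Dynkin's formula, the marginal $\rho_t^{[k]}$ solves such an equation, with $A=\operatorname{diag}(T_j/\lambda_j)_{j\ge k}$ and $b=(\lambda_j^{-1}\E_{\rho_t}[\nabla_jV|x_{\ge k}])_{j\ge k}$. Its entropy $S_k(t)\equiv\int\rho_t\log\rho_t^{[k]}$ satisfies $S_k(0)\le D(0)+\int\rhoi\log\rho_*^{[k]}\le C\Theta$. Hence
\begin{equation}\label{eq:Sk}
S_k'=-\sum_{j\ge k}\frac1{\lambda_j}\int\big(T_j\nabla_j\log\rho_t^{[k]}+\nabla_jV\big)\cdot\nabla_j\log\rho_t^{[k]}\;\rho_t .
\end{equation}

\begin{lemma}[A priori bound]\label{lem:apriori}
For all $\delta\le1$ and $t\ge0$ we have $D(t)\le C\Theta$. Moreover $\KL(\rho^x_{\lambda_K}\|\rho_*)\le C\jb x^r$ for all $x$.
\end{lemma}

\begin{proof}
Let $m=\int\jb x^r\rhoi\ge1$ and $I_k=\int|\nabla_k\log\rho_t^{(k)}|^2\rho_t$. Young's inequality in \eqref{eq:Sk} gives $\lambda_kS_k'\le-\frac12T_kI_k+Cm$. Stam's inequality for $\rho_t^{(k)}$ and Jensen's inequality give $S_k-S_{k+1}\le\frac{d_k}2\log I_k\le d_k\sqrt{I_k}$. So, for some $c>0$,
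\[
\lambda_kS_k'\le-c\,(S_k-S_{k+1})_+^2+Cm,\qquad S_{K+1}=0.
\]
Put $y(t)=m+(\Theta^{-1}+t/\lambda_K)^{-1}$. Then $\lambda_k|y'|\le y^2$, $m\le y^2$ and $S_k(0)\le Cy(0)$. Suppose that $S_{k+1}\le B_{k+1}y$ for a constant $B_{k+1}$. If $B_k$ is a large enough constant, then almost everywhere on $\{S_k\ge B_ky\}$
\[
\lambda_k(S_k-B_ky)'\le\big(-c(B_k-B_{k+1})^2+C+B_k\big)y^2\le0 .
\]
Thus $S_k\le B_ky$ at all times. By downward induction,
\[
D(t)\le S_1(t)+Cm\le C\big(m+\min(\Theta,\lambda_K/t)\big).
\]
This gives the first claim. For the second, take $t=\lambda_K$ and Gaussian initial laws shrinking to $x$. The laws at time $t$ converge weakly to $\rho_t^x$, and $\KL$ is lower semicontinuous.
\end{proof}

\subsection{An almost stationary measure}

For $g\in\cP$ define
\[
\cA_jg\equiv\rho_*^{-1}\,\nabla_j\cdot\big(T_j\nabla_j(\rho_*g)+\rho_*g\,\nabla_jV\big),\qquad \cA\equiv\sum_j\lambda_j^{-1}\cA_j .
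\]
The $\cA_j$ are differential operators with coefficients in $\cP$, and $\cA g=0$ is the stationarity equation for $\rho_*g$. By Lemma \ref{lem:P},
\begin{align}
P_k\cA_j&=0&&(j\le k),\label{eq:PA1}\\
\rho_*^{[k]}\,P_{k-1}\cA_jg&=\nabla_j\cdot\big(T_j\nabla_j(\rho_*^{[k]}P_{k-1}g)+\rho_*^{[k]}P_{k-1}(g\nabla_jV)\big)&&(j\ge k).\label{eq:PA2}
\end{align}
We rescale each component $\Pi_k\cA$ by its own time scale. By \eqref{eq:PA1},
\[
\cB\equiv\sum_{k=1}^K\lambda_k\Pi_k\cA=\sum_{l=0}^{K-1}\cB_l,\qquad
\cB_l\equiv\sum_{k=1}^{K-l}\delta_k\cdots\delta_{k+l-1}\,\Pi_k\cA_{k+l}.
\]
The operator $\cB_0=\sum_k\Pi_k\cA_k$ does not depend on the frictions, and $\cB_l$ is homogeneous of degree $l$ in the ratios.

\begin{lemma}\label{lem:B0}
We have $\cB_01=0$, and $\cB_0$ is a bijection of $\{g\in\cP:P_Kg=0\}$.
\end{lemma}

\begin{proof}
Suppose that $g$ depends only on $x_{\ge k}$. Use \eqref{eq:PA1} and \eqref{eq:PA2} with $j=k$, together with $P_{k-1}\nabla_kV=\nabla_kV_k$ and $\nabla_k\log\rho_*^{[k]}=-\beta_k\nabla_kV_k$. They give $\Pi_k\cA_kg=\bar L_kg$. In particular $\cB_01=0$.

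For general $u\in\cP$, write $u=P_{k-1}u+\sum_{j<k}\Pi_ju$. Then
\[
\Pi_k\cB_0u=\bar L_k\Pi_ku+\Pi_k\cA_k\sum_{j<k}\Pi_ju .
\]
So the equation $\cB_0u=g$ is triangular, and Lemma \ref{lem:poisson} determines $\Pi_1u,\dots,\Pi_Ku$ in turn.
\end{proof}

We can therefore define
\begin{equation}\label{eq:hn}
h_0\equiv1,\qquad h_n\equiv-\cB_0^{-1}\sum_{l=1}^{\min(n,K-1)}\cB_l\,h_{n-l}\quad(n\ge1).
\end{equation}
By induction, $h_n$ is a homogeneous polynomial of degree $n$ in the ratios, with coefficients in $\cP$. Also $P_Kh_n=0$ for $n\ge1$. The partial sums of the $h_n$ need not be positive, so we cut them off.

\begin{proposition}\label{prop:pi}
Fix an integer $N\ge1$. For small $\delta$ there is a probability density $\pi=\rho_*f$ such that
\begin{gather}
|f-1|\le C\delta^{3/4}\le\tfrac15,\qquad f=1+h_1+\dots+h_N+O_\cP(\delta^{N+1}),\label{eq:f}\\
\lambda_k\,P_{k-1}\cA f=O_\cP(\delta^{N+1})\qquad\text{for every }k.\label{eq:residual}
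\end{gather}
Its conditional densities $\pi^{(k)}$ satisfy \textup{(LS)} with constants $(1-C\delta^{3/4})\,c_k$.
\end{proposition}

\begin{proof}
Let $w=h_1+\dots+h_N$, and choose $q\ge1$ with $|w|\le C\delta\jb x^q$. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on the unit ball. Set
\[
\chi_\delta(x)=\chi(\delta^{1/(4q)}x),\qquad f=1+\chi_\delta w-P_K(\chi_\delta w).
\]
Then $P_Kf=1$ and $|\chi_\delta w|\le C\delta^{3/4}$. The function $1-\chi_\delta$ and its derivatives are bounded uniformly in $\delta$ and vanish for $|x|<\delta^{-1/(4q)}$. So $1-\chi_\delta=O_\cP(\delta^n)$ for every $n$. Since $P_Kw=0$, this proves \eqref{eq:f}.

By \eqref{eq:hn} and \eqref{eq:f}, $\cB f=O_\cP(\delta^{N+1})$. Since $P_K\cA=0$,
\[
\lambda_kP_{k-1}\cA f=\sum_{j\ge k}\frac{\lambda_k}{\lambda_j}\,\Pi_j\cB f,
\]
which gives \eqref{eq:residual}. Finally $\pi^{[k]}=\rho_*^{[k]}P_{k-1}f$, so $\pi^{(k)}=\rho_*^{(k)}\,P_{k-1}f/P_kf$. The last claim follows from Holley--Stroock.
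\end{proof}

\subsection{Conditional and marginal entropy dissipation}

Fix $N\ge1$ and $\theta\in(0,1)$, and let $\pi$ be as above. In this subsection and the next, $\delta\le\delta_0$, where $\delta_0$ is decreased finitely many times. We use the large parameter
\[
M\equiv\delta^{-\theta/(4K)}\le\delta^{-1/8}.
\]
The marginal and conditional divergences from $\pi$ are
\[
H_k\equiv\KL(\rho_t^{[k]}\|\pi^{[k]}),\qquad H_{K+1}\equiv0,\qquad \tD_k\equiv H_k-H_{k+1}\ge0.
\]
Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and scalar product of $L^2(\rho_t)$. Put
\[
u_{kj}\equiv\nabla_j\log\frac{\rho_t^{[k]}}{\pi^{[k]}}\quad(j\ge k),\qquad
\cE_kg\equiv\E_{\rho_t}[g|x_{\ge k}]-\E_\pi[g|x_{\ge k}].
\]

\begin{lemma}\label{lem:Hk}
$H_k$ is absolutely continuous on bounded time intervals, and for a.e.\ $t$
\begin{equation}\label{eq:Hk}
H_k'=-\sum_{j\ge k}\frac1{\lambda_j}\Big(T_j\|u_{kj}\|^2+(u_{kj},\cE_k\nabla_jV)\Big)+R_k,\qquad |R_k|\le\frac{C\Theta\,\delta^{N+1}}{\lambda_k}.
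\end{equation}
Moreover, for a vector field $g=O_\cP(1)$,
\begin{equation}\label{eq:pinsker}
\|\cE_kg\|^2\le C\Big(\sqrt M\,\sum_{i<k}\tD_i+\Theta\,\delta^{N+1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $H_k=S_k-\int\rho_t\log\pi^{[k]}$ with $\log\pi^{[k]}\in\cP$. For a.e.\ $t$, the density $\rho_t^{[k]}$ has finite Fisher information and all moments, so it can be integrated by parts against functions in $\cP$. Dynkin's formula and \eqref{eq:Sk} give
\[
H_k'=-\sum_{j\ge k}\lambda_j^{-1}\big(u_{kj},\,T_j\nabla_j\log\rho_t^{[k]}+\E_{\rho_t}[\nabla_jV|x_{\ge k}]\big).
\]
The second entry of the scalar product equals $T_ju_{kj}+\cE_k\nabla_jV+v_j$, where
\[
v_j=T_j\nabla_j\log\pi^{[k]}+\E_\pi[\nabla_jV|x_{\ge k}]
\]
has components in $\cP$. Integration by parts, followed by \eqref{eq:PA1} and \eqref{eq:PA2}, gives
\[
R_k\equiv-\sum_{j\ge k}\frac{(u_{kj},v_j)}{\lambda_j}
=\int\rho_t\sum_{j\ge k}\frac{\nabla_j\cdot(\pi^{[k]}v_j)}{\lambda_j\,\pi^{[k]}}
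=\int\rho_t\,\frac{P_{k-1}\cA f}{P_{k-1}f}.
\]
Now \eqref{eq:Hk} follows from \eqref{eq:residual}.

For \eqref{eq:pinsker}, let $\nu,\nu'$ be the conditional laws given $x_{\ge k}$ under $\rho_t$ and $\pi$. Split the integrals according to whether $|g|\le M^{1/4}$. For every $l\ge1$, Pinsker's inequality gives
\[
|\nu(g)-\nu'(g)|\le M^{1/4}\sqrt{2\KL(\nu\|\nu')}+M^{-l/4}\,(\nu+\nu')(|g|^{l+1}).
\]
Square and integrate against $\rho_t^{[k]}$. The integral of $\KL(\nu\|\nu')$ is $H_1-H_k=\sum_{i<k}\tD_i$. The last term contributes at most $C\Theta M^{-l/2}$, by Jensen's inequality, \eqref{eq:f} and Lemma \ref{lem:P}. Choose $l$, depending only on $N,\theta,K$, so that $M^{-l/2}\le\delta^{N+1}$.
\end{proof}

The following inequality is the core of the proof. Its source term can be made of arbitrarily high order in $\delta$.

\begin{proposition}\label{prop:key}
Let $\delta^{1/2}\le\eta\le1/M$ and $s\equiv M\delta/\eta$. For every $k$ and a.e.\ $t$,
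\begin{equation}\label{eq:key}
\lambda_k\,\frac{\d}{\d t}\big(\tD_k+sH_{k+1}\big)\le-2(1-\eta)c_k\,\tD_k+\frac M\eta\sum_{i<k}\tD_i+\Theta\,\delta^N .
\end{equation}
The threshold $\delta_0$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
Note that $0<s\le1$ and $\tD_k+sH_{k+1}=H_k-(1-s)H_{k+1}$. We apply \eqref{eq:Hk} to both terms, multiply by $\lambda_k$, and group the contributions by the index $j$. The remainders contribute at most $C\Theta\delta^{N+1}$.

\emph{The term $j=k$.} It comes only from $H_k$. Since $u_{kk}=\nabla_k\log(\rho_t^{(k)}/\pi^{(k)})$, the LSI for $\pi^{(k)}$ gives $T_k\|u_{kk}\|^2\ge2(1-C\delta^{3/4})c_k\tD_k$. By Young's inequality and \eqref{eq:pinsker}, the term is at most
\begin{multline}\label{eq:diag}
-\Big(1-\frac\eta4\Big)T_k\|u_{kk}\|^2+\frac{\beta_k}\eta\|\cE_k\nabla_kV\|^2\\
\le-2\Big(1-\frac\eta2\Big)c_k\tD_k+\frac C\eta\Big(\sqrt M\sum_{i<k}\tD_i+\Theta\delta^{N+1}\Big).
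\end{multline}
Here we used $C\delta^{3/4}\le\eta/4$.

\emph{The terms $j>k$.} Write $u_{kj}=u+z$, with $u=u_{k+1,j}$ and $z=\nabla_j\log(\rho_t^{(k)}/\pi^{(k)})$. Set
\[
e=\cE_k\nabla_jV,\qquad e'=\cE_{k+1}\nabla_jV,\qquad e''=\cE_{k+1}\nabla_j\log\pi^{(k)}.
\]
For a.e.\ $t$ we have $\rho_t^{[k]}\in W^{1,1}$, so $\int\nabla_j\rho_t^{[k]}\d x_k=\nabla_j\rho_t^{[k+1]}$. This says that $\E_{\rho_t}[\nabla_j\log\rho_t^{(k)}|x_{>k}]=0$. In the same way $\E_\pi[\nabla_j\log\pi^{(k)}|x_{>k}]=0$. Hence $\E_{\rho_t}[z|x_{>k}]=-e''$. As $u$ depends only on $x_{>k}$, we get $(u,z)=-(u,e'')$. The $j$-th term is thus $\lambda_k/\lambda_j$ times
\begin{align*}
&-T_j\|u+z\|^2-(u+z,e)+(1-s)\big(T_j\|u\|^2+(u,e')\big)\\
&\qquad=-T_j\|z\|^2-(z,e)-sT_j\|u\|^2+\big(u,\;2T_je''-e+(1-s)e'\big)\\
&\qquad\le\frac Cs\big(\|e\|^2+\|e'\|^2+\|e''\|^2\big).
\end{align*}
Now $\lambda_k/\lambda_j\le\delta$, $\delta/s=\eta/M$, and $\nabla_j\log\pi^{(k)}=O_\cP(1)$. By \eqref{eq:pinsker}, the terms $j>k$ add up to at most
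\begin{equation}\label{eq:offdiag}
\frac{C\eta}{\sqrt M}\sum_{i\le k}\tD_i+C\Theta\delta^{N+1}.
\end{equation}
Add \eqref{eq:diag}, \eqref{eq:offdiag} and the remainders. As $\delta\to0$ we have $M\to\infty$ and $\delta/\eta\le\delta^{1/2}\to0$. So the constants are absorbed, uniformly in $\eta$, and \eqref{eq:key} follows.
\end{proof}

\subsection{Convergence to the almost stationary measure}

\begin{theorem}\label{th:pi}
For $\delta\le\delta_0$, $t\ge0$ and $k\le K$,
\[
\sqrt{\tD_k(t)}\le\sqrt{\tD_k(0)}\,e^{-c_kt/\lambda_k}+C\sqrt\Theta\,\Big(\delta^{\frac{1-\theta}2}e^{-c_Kt/\lambda_K}+\delta^{\frac{N-1}2}\Big).
\]
\end{theorem}

\begin{proof}
Set
\[
\gamma_k=\frac{2c_k}{\lambda_k}\Big(1-\frac1M\Big),\qquad \gamma=\frac{2c_K}{\lambda_K}\Big(1-\frac2M\Big),\qquad \omega(t)=e^{-\gamma t}+\delta^{N-1},
\]
and let $\mathcal K_k\phi(t)=\lambda_k^{-1}\int_0^te^{-\gamma_k(t-\tau)}\phi(\tau)\,\d\tau$. For small $\delta$ we have $\lambda_k(\gamma_k-\gamma)\ge1/(CM)$, and $\lambda_k(\gamma_i-\gamma_k)\ge1/(C\delta)$ for $i<k$. Also $\omega(\tau)\le e^{\gamma(t-\tau)}\omega(t)$ for $\tau\le t$. Therefore
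\begin{equation}\label{eq:kernels}
e^{-\gamma_kt}\le\omega(t),\qquad \mathcal K_k1\le C,\qquad \mathcal K_k\omega\le CM\omega,\qquad \mathcal K_k(e^{-\gamma_i\,\cdot})\le C\delta\,\omega\quad(i<k).
\end{equation}

\emph{Step 1: integration.} By \eqref{eq:f}, $H_1(0)\le D(0)+1\le2\Theta$. In \eqref{eq:key}, write $-\tD_k=-(\tD_k+sH_{k+1})+sH_{k+1}$ and apply Gronwall's lemma. Since $2(1-\eta)c_k/\lambda_k\ge\gamma_k$, we get for every $\eta\in[\delta^{1/2},1/M]$
\begin{multline}\label{eq:duhamel}
\tD_k(t)\le\tD_k(0)\,e^{-2(1-\eta)c_kt/\lambda_k}\\
+\frac{CM}\eta\Big[\Theta\delta\,e^{-\gamma_kt}+\mathcal K_k\Big(\delta\sum_{i>k}\tD_i+\sum_{i<k}\tD_i+\Theta\delta^N\Big)(t)\Big].
\end{multline}

\emph{Step 2: closing the system.} Suppose that
\begin{equation}\label{eq:boot}
\tD_i(\tau)\le2\Theta\,e^{-\gamma_i\tau}+M^{4i}\,\Theta\,\delta\,\omega(\tau)\qquad\text{for all }i\le K,\ \tau\le t.
\end{equation}
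Since $M^{4K}\delta=\delta^{1-\theta}\le1$, this implies $\tD_i\le3\Theta\omega$ on $[0,t]$. In \eqref{eq:duhamel}, use this weaker bound for $i>k$ and use \eqref{eq:boot} for $i<k$. By \eqref{eq:kernels}, the square bracket is at most $CM^{4k-3}\Theta\delta\,\omega(t)$. For large $M$ we obtain
\begin{equation}\label{eq:boot2}
\tD_k(t)\le\tD_k(0)\,e^{-2(1-\eta)c_kt/\lambda_k}+\frac{M^{4k}}{2\eta M}\,\Theta\,\delta\,\omega(t).
\end{equation}
With $\eta=1/M$ this is strictly stronger than \eqref{eq:boot} at $\tau=t$. The $\tD_k$ are continuous and \eqref{eq:boot} holds for $t=0$. So \eqref{eq:boot} holds for all $t$, and \eqref{eq:boot2} holds for all $t$ and all admissible $\eta$.

\emph{Step 3: choice of $\eta$.} Fix $t$, and put
\[
v=c_kt/\lambda_k,\qquad A=\tD_k(0)e^{-2v},\qquad B=2\Theta\,\delta^{1-\theta}\omega(t).
\]
With $\xi=\eta M$, \eqref{eq:boot2} gives
\[
\tD_k(t)\le A\,e^{2\xi v/M}+B/\xi\qquad\text{for all }\xi\in[M\delta^{1/2},1].
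\]
If $v\ge M$, take $\xi=1$. The first term is then at most $2\Theta e^{-M}\le2\Theta\delta^N\le B$. If $v\le M$, then $e^{2\xi v/M}\le1+7\xi$, and we take $\xi=\min(1,\sqrt{B/A})$. This is admissible, because $A\le2\Theta\omega(t)$ gives $B/A\ge\delta^{1-\theta}\ge M^2\delta$. We get $\tD_k(t)\le A+8\sqrt{AB}+B$. In both cases
\[
\sqrt{\tD_k(t)}\le\sqrt A+4\sqrt B.
\]
Finally, separating the cases $c_Kt/\lambda_K\le M$ and $c_Kt/\lambda_K>M$ shows that $\omega(t)\le e^4e^{-2c_Kt/\lambda_K}+2\delta^{N-1}$. The theorem follows.
\end{proof}

\subsection{Return to $\rho_*$: proof of Theorem \ref{th:main}}

For probability densities $q,\sigma$ we have $\int(\sqrt q-\sqrt\sigma)^2\le\KL(q\|\sigma)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:hellinger}
\int|g|\,|q-\sigma|\le\Big(2\KL(q\|\sigma)\int g^2\,(q+\sigma)\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:compare}
For $\delta\le\delta_0$ and all $t\ge0$,
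\begin{equation}\label{eq:compare}
\Big|D_k-\tD_k-\frac12\int P_k\big[(\Pi_kh_1)^2\big]\,\rho_t\Big|\le C\Big(\delta\sqrt{\Theta\tD_k}+\Theta\delta^3\Big).
\end{equation}
In particular $\big|D_k^{1/2}-\tD_k^{1/2}\big|\le C\sqrt\Theta\,\delta$.
\end{lemma}

\begin{proof}
Let $\sigma_*=\rho_*^{(k)}\rho_t^{[k+1]}$ and $\sigma=\pi^{(k)}\rho_t^{[k+1]}$. Then $D_k=\KL(\rho_t^{[k]}\|\sigma_*)$ and $\tD_k=\KL(\rho_t^{[k]}\|\sigma)$. We have $\sigma=(1+g)\sigma_*$, where $g=\Pi_kf/P_kf$ satisfies
\[
|g|\le\tfrac12,\qquad P_kg=0,\qquad g=\Pi_kh_1+O_\cP(\delta^2).
\]
Therefore
\[
D_k-\tD_k=\int\big((1+g)\log(1+g)-g\big)\,\sigma_*+\int\log(1+g)\,\big(\rho_t^{[k]}-\sigma\big).
\]
By Lemma \ref{lem:P}, the moments of $\sigma_*$ and $\sigma$ that we need are at most $C\Theta$. A Taylor expansion shows that the first integral is $\frac12\int(\Pi_kh_1)^2\sigma_*+O(\Theta\delta^3)$. By \eqref{eq:hellinger}, the second has absolute value at most $C\delta(\Theta\tD_k)^{1/2}$. This proves \eqref{eq:compare}.

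It follows that $|D_k-\tD_k|\le C(\delta(\Theta\tD_k)^{1/2}+\Theta\delta^2)$. If $\tD_k\ge\Theta\delta^2$, dividing by $\tD_k^{1/2}$ gives the last claim. Otherwise both divergences are at most $C\Theta\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $\delta\le\delta_0$, apply Theorem \ref{th:pi} with $N=3$, and Lemma \ref{lem:compare} at times $0$ and $t$. For $\delta_0<\delta\le1$, Lemma \ref{lem:apriori} gives $D_k(t)\le C\Theta\le C\delta_0^{-2}\,\Theta\,\delta^2$.
\end{proof}

\subsection{The steady state: proofs of Theorems \ref{th:steady} and \ref{th:expansion}}

Here $\delta$ is so small that $c_k/\lambda_k\ge c_K/\lambda_K$ for all $k$.

\begin{proof}[Proof of Theorem \ref{th:steady}]
Apply Theorem \ref{th:main} to the initial law $\rho^x_{\lambda_K}$. By Lemmas \ref{lem:moments}, \ref{lem:apriori} and Pinsker's inequality, there is $r_0$ such that
\[
\|\rho^x_{\tau\lambda_K}-\rho_*\|_{L^1}\le C\jb x^{r_0}\big(e^{-c_K\tau}+\delta\big)\qquad\text{for all }\tau\ge1.
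\]
Take $\Phi$ from Lemma \ref{lem:moments}, with $r$ so large that $ra\ge2c_K$ and $\jb x^{r_0}\le C\Phi^{\eta/2}$. Put $\xi=e^{-c_K\tau}$ and $\|\mu\|_\xi=\int(1+\xi\Phi)\,\d|\mu|$. If $\delta\le\xi$, then
\[
\|\rho^x_{\tau\lambda_K}-\rho_*\|_\xi\le C\xi\,\Phi(x)^{\eta/2}+C\xi\big(1+\xi\Phi(x)\big)\le C\xi^{1-\eta/2}\big(1+\xi\Phi(x)\big),
\]
with $C$ independent of $\tau$. Fix $\tau$ so that $C\xi^{\eta/2}\le1$, and require $\delta_0\le\xi$.

In time $\tau\lambda_K$, a signed measure $\mu$ of total mass zero evolves into $\int(\rho^x_{\tau\lambda_K}-\rho_*)\,\mu(\d x)$. The norm of this measure is at most $\xi^{1-\eta}\|\mu\|_\xi$. So the evolution over this time is a strict contraction of the complete metric space of probability measures that integrate $\Phi$. Let $\rho_\infty$ be its fixed point. The evolutions over different times commute, so $\rho_\infty$ is stationary. Letting $t\to\infty$ in Lemma \ref{lem:moments} gives $\int\Phi\,\d\rho_\infty\le C$.

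Total variation distance does not increase along the dynamics. Hence
\[
\|\rho_t^x-\rho_\infty\|_{\mathrm{TV}}\le C\,\Phi(x)\,\xi^{(1-\eta)\lfloor t/(\tau\lambda_K)\rfloor}.
\]
This is the stated bound. As it holds for every $x$, there is no other stationary law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:expansion}]
i) Take $N=2n+3$. Theorem \ref{th:pi} gives
\begin{equation}\label{eq:KLpi}
\KL(\rho_t\|\pi)\le C\Theta\big(e^{-2c_Kt/\lambda_K}+\delta^{2n+2}\big).
\end{equation}
Combine this with \eqref{eq:hellinger} for $g=\jb x^l$, and with \eqref{eq:f}.

ii) At these times, \eqref{eq:KLpi} with $n=1$ gives $\tD_k\le C\Theta\delta^4$. Since $P_k[(\Pi_kh_1)^2]=O_\cP(\delta^2)$, part i) with $n=0$ lets us replace $\rho_t$ by $\rho_*$ in \eqref{eq:compare}, at a cost of $C\Theta\delta^3$. The claim follows.

To treat $\rho_\infty$, take $\rhoi=\rho_*$ and let $t\to\infty$. By Theorem \ref{th:steady} and lower semicontinuity, \eqref{eq:KLpi} and the moment bounds pass to $\rho_\infty$. The two arguments above and Lemma \ref{lem:compare} use nothing else about $\rho_t$.

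iii) We have $h_1=-\sum_{j<K}\delta_j\,\cB_0^{-1}g_j$, where $g_j=\Pi_j\cA_{j+1}1$. From \eqref{eq:rhostar},
\[
\nabla_{j+1}\log\rho_*^{[j]}=-\beta_j\nabla_{j+1}(V_j-V_{j+1})-\beta_{j+1}\nabla_{j+1}V_{j+1}.
\]
So \eqref{eq:PA1} and \eqref{eq:PA2} give
\[
\rho_*^{[j]}\,g_j=\Big(1-\frac{\beta_j}{\beta_{j+1}}\Big)\,\nabla_{j+1}\cdot\big(\rho_*^{[j]}\,\nabla_{j+1}(V_j-V_{j+1})\big).
\]
Integrating against $V_j-V_{j+1}$ shows that $g_j=0$ if and only if $\beta_j=\beta_{j+1}$ or $\nabla_{j+1}V_j=\nabla_{j+1}V_{j+1}$. Since $\nabla_{j+1}V_{j+1}=P_j\nabla_{j+1}V_j$, the second condition says that $\nabla_{j+1}V_j$ does not depend on $x_j$. Thus $g_j\ne0$ exactly when $j\in J$.

The $g_j$ are mutually orthogonal. Hence the functions $\cB_0^{-1}g_j$, $j\in J$, are linearly independent, and their Gram matrix is positive definite. This proves iii). If $K=2$ and $J$ is empty, then $\cA1=\lambda_2^{-1}g_1=0$. In that case all $h_n$ with $n\ge1$ vanish, and $\rho_*$ solves the stationary form of \eqref{eq:FP}. Since the diffusion does not explode, $\rho_*$ is invariant \cite[Chapter 5]{BKRS}.
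\end{proof}

\section{Appendix}

\subsection{Effective potentials: proof of Lemma \ref{lem:P}}

We prove i) and ii) together by induction on $k$. For $k=1$, i) is contained in (A1), (A2).

Assume i) up to level $k$ and ii) below level $k$. Write $y=x_{>k}$. Integrating the drift bound along rays shows that $e^{-\beta_kV_k}$ has Gaussian decay in $x_k$, locally uniformly in $y$. So we may integrate by parts in $x_k$ and differentiate in $y$ under the integral sign. For $r\ge0$, integration by parts gives
\[
P_k\big(|x_k|^{2r}\,x_k\cdot\nabla_kV_k\big)=T_k(d_k+2r)\,P_k|x_k|^{2r}.
\]
With the drift bound, this yields $P_k|x_k|^{2r+2}\le C_r\jb y^p\,P_k|x_k|^{2r}$. Hence all conditional moments grow polynomially in $y$. For $g\in\cP$ depending only on $x_{\ge k}$, differentiation gives
\[
\nabla_yV_{k+1}=P_k\nabla_yV_k,\qquad
\nabla_yP_kg=P_k\nabla_yg-\beta_kP_k(g\nabla_yV_k)+\beta_k\,(P_kg)\,(P_k\nabla_yV_k).
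\]
Iterating these formulas, and using $P_k=P_kP_{k-1}$, proves ii) at level $k$. It also shows that $V_{k+1}\in\cP$ and $\nabla_jV_{k+1}=P_k\nabla_jV$ for $j>k$.

For $j\le k$ we have $P_k(x_j\cdot\nabla_jV)=P_kP_j(x_j\cdot\nabla_jV_j)=T_jd_j$. If $k<K$, applying $P_k$ to (A2) at level $k+1$ therefore gives
\[
\sum_{j\le k}T_jd_j+x_{k+1}\cdot\nabla_{k+1}V_{k+1}\ge a|x_{k+1}|^2-a_0\jb{x_{>k+1}}^p .
\]
This completes the induction.

For iii), integrate over $x_1,\dots,x_k$ in this order. At step $i$ the function being differentiated is $\rho_*^{[i]}P_{i-1}g$. By its Gaussian decay in $x_i$, the integral annihilates $\nabla_i$ and commutes with $\nabla_j$ for $j>i$. \qed

\subsection{Moments: proof of Lemma \ref{lem:moments}}

Let $L=\sum_j\lambda_j^{-1}(T_j\Delta_j-\nabla_jV\cdot\nabla_j)$ be the generator. Put
\[
v_k=\sum_{j\le k}\frac{\lambda_j}{\lambda_k}|x_j|^2,\qquad\text{so that}\qquad |x_k|^2\le v_k\le|x_{\le k}|^2.
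\]
For an integer $n\ge2$, a direct computation, (A2) and Young's inequality give
\begin{align}
\lambda_kLv_k^n&=2n\,v_k^{n-1}\sum_{j\le k}(T_jd_j-x_j\cdot\nabla_jV)+4n(n-1)\,v_k^{n-2}\sum_{j\le k}T_j\frac{\lambda_j}{\lambda_k}|x_j|^2\notag\\
&\le-na\,v_k^n+C_n\jb{x_{>k}}^{pn}.\label{eq:lyap}
\end{align}
For $k=K$ the last term is constant and $v_K$ is coercive. The usual stopping argument shows that, for fixed frictions, there is no explosion and all moments are bounded in time. Dynkin's formula on $\cP$ follows.

Let $r_k=rp^{k-1}$, $\Phi=1+\sum_kv_k^{r_k}$ and $m_k(t)=\int v_k^{r_k}\,\d\rho_t^x$. The two-sided bound on $\Phi$ is clear. By \eqref{eq:lyap},
\[
\lambda_km_k'\le-ra\,m_k+C\Big(1+\sum_{j>k}m_j\Big).
\]
Since $ra/(2\lambda_K)\le ra/(2\lambda_k)$, Gronwall's lemma and downward induction on $k$ give $m_k(t)\le C(1+e^{-rat/(2\lambda_K)}\Phi(x))$. \qed

\subsection{The Poisson equation: proof of Lemma \ref{lem:poisson}}

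Results of this kind go back to \cite{PV}; see also \cite{CDGOS,XZ}. We need polynomial growth in the parameter under (LS), so we give a proof.

Write $z=x_k$, $y=x_{>k}$, $U=V_k$ and $\mu_y=\rho_*^{(k)}(\cdot|y)$. For fixed $y$, let $\bar L^y$ be $\bar L_k$ acting on functions of $z$, and let $Q_t$ be its semigroup. Put
\[
|g|_{m,r}=\max_{|\nu|\le m}\sup_z\,\jb z^{-r}|\partial^\nu g(z)|.
\]

\emph{Fixed $y$.} Let $g\in\cP(\R^{d_k})$ with $|g|_{0,r}\le1$, and put $\bar g=g-\mu_y(g)$. Below, $B$ denotes quantities of the form $C\jb{(z,y)}^q\ge1$, where $C,q$ do not depend on $g,z,y$ and may increase from line to line.

As in \eqref{eq:lyap}, Lemma \ref{lem:P} gives $\bar L^y|z|^{2n}\le-na|z|^{2n}+C\jb y^{pn}$. Hence $|Q_t\bar g(z)|\le B$ for all $t$. By the Poincar\'e inequality, $\|Q_t\bar g\|_{L^2(\mu_y)}\le Be^{-c_kt}$.

On the unit ball around $z$ we have $|\nabla_zU|\le B$ and $\mu_y\ge e^{-B}$. Rescale the backward parabolic cylinder of radius $1/B$ at $(t,z)$ to unit size. There $Q_t\bar g$ solves a heat equation with drift bounded by $1$. By the local maximum estimate \cite{Lieberman}, its value at the top centre is at most a constant times its $L^2$ norm on the cylinder. Thus $|Q_t\bar g(z)|\le e^{B-c_kt}$ for $t\ge1$. Use the first bound up to time $1+B/c_k$ and this one afterwards:
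\[
\int_0^\infty|Q_t\bar g(z)|\,\d t\le CB^2 .
\]

Define
\[
\mathcal R_yg(z)=-\int_0^\infty\big(Q_t\bar g(z)-Q_t\bar g(0)\big)\,\d t.
\]
It solves $\bar L^y\mathcal R_yg=\bar g$ in distributions, hence classically. Interior Schauder estimates \cite{GT} on balls of radius $1/B$ bound its derivatives, at the cost of powers of $B$. So for all $m,r$ there are $C,r'$ such that
\begin{equation}\label{eq:Rbound}
|\mathcal R_yg|_{m,r'}\le C\jb y^{r'}\,|g|_{m,r}.
\end{equation}
For $v\in\cP(\R^{d_k})$ we have $\mu_y(\bar L^yv)=0$ and $Q_tv\to\mu_y(v)$ pointwise. Dynkin's formula then gives
\begin{equation}\label{eq:RL}
\mathcal R_y\bar L^yv=v-v(0).
\end{equation}
In particular $\bar L^yv=0$ forces $v$ to be constant, which proves uniqueness.

\emph{Dependence on $y$.} For a function $g(z,y)$, write $g_y=g(\cdot,y)$, and define $u=\mathcal Rg$ by $u_y=\mathcal R_yg_y$. Apply \eqref{eq:RL} at $y'$ to $v=u_y$. Since $\mathcal R_{y'}$ annihilates constants,
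\begin{equation}\label{eq:Rdiff}
u_{y'}-u_y=\mathcal R_{y'}\big[g_{y'}-g_y+(\nabla_zU_{y'}-\nabla_zU_y)\cdot\nabla_zu_y\big].
\end{equation}
Let $\cP^l$ be the class of functions whose derivatives $\partial_z^\nu\partial_y^{\nu'}$, with $\nu$ arbitrary and $|\nu'|\le l$, exist, are continuous, and grow at most polynomially. If $g\in\cP^0$, then $y\mapsto g_y$ is continuous for $|\cdot|_{m,r}$, for each $m$ and all large $r$. If $g\in\cP^1$, this map is continuously differentiable in the same sense.

By \eqref{eq:Rbound} and \eqref{eq:Rdiff}, $\mathcal R$ preserves $\cP^0$. In particular $\mathcal R_{y'}v\to\mathcal R_yv$ as $y'\to y$, for each fixed $v$. For $g\in\cP^1$ we may therefore pass to the limit in the difference quotients of \eqref{eq:Rdiff}:
\[
\partial_{y_i}\mathcal Rg=\mathcal R\big[\partial_{y_i}g+\nabla_z\partial_{y_i}U\cdot\nabla_z\mathcal Rg\big].
\]
By induction on $l$, $\mathcal R$ preserves every $\cP^l$, hence also $\cP$. For $g\in\Pi_k\cP$ the required solution is $\mathcal Rg-P_k\mathcal Rg$. \qed

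\subsection{Entropy balance: proof of Lemma \ref{lem:chain}}

This is a standard mollification argument; compare \cite[Section 7.4]{BKRS}. Write $S(q)=\int q\log q$ and $I(q)=\int|\nabla q|^2/q$. Let $\phi_\epsilon\propto e^{-\jb{x/\epsilon}}$ be a probability kernel, and put
\[
q^\epsilon=q*\phi_\epsilon,\qquad b^\epsilon=((bq)*\phi_\epsilon)/q^\epsilon.
\]
Then $\partial_tq^\epsilon=\nabla\cdot(A\nabla q^\epsilon+b^\epsilon q^\epsilon)$. The derivatives of $\phi_\epsilon$ are bounded by multiples of $\phi_\epsilon$. By Jensen's inequality, $|\log q_t^\epsilon|\le C_\epsilon\jb x$ on bounded time intervals. These bounds justify differentiation under the integral and integration by parts, so
\begin{equation}\label{eq:moll}
S(q_t^\epsilon)-S(q_0^\epsilon)=-\int_0^t\!\!\int(A\nabla\log q^\epsilon+b^\epsilon)\cdot\nabla\log q^\epsilon\;q^\epsilon .
\end{equation}

Jensen's inequality also gives $S(q^\epsilon)\le S(q)$ and $\int|b^\epsilon|^2q^\epsilon\le\int|b|^2\d q$. Under a second moment bound, $S$ is bounded below and weakly lower semicontinuous. Young's inequality in \eqref{eq:moll} thus bounds $S(q_t^\epsilon)$ and $\int_0^tI(q^\epsilon)$ uniformly in $\epsilon$. It follows that $S(q_t^\epsilon)\to S(q_t)<\infty$. Lower semicontinuity of $I$ and Fatou's lemma give $\int_0^tI(q)<\infty$.

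For $g\in L^2(q)$, the functions $((gq)*\phi_\epsilon)/\sqrt{q^\epsilon}$ converge to $g\sqrt q$ almost everywhere on $\{q>0\}$. Their $L^2(\d x)$ norms do not exceed that of $g\sqrt q$, so they converge in $L^2(\d x)$. Apply this to $g=b_t$ and $g=\nabla\log q_t$ for a.e.\ $t$. Dominated convergence in time lets us pass to the limit in \eqref{eq:moll}. \qed

\end{document}
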